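\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}{\mathscr{N}}
\newcommand{\nt}{\mathscr{N}_T}
\newcommand{\lt}{\mathscr{L}_T}

\begin{document}
\title[A short proof of the overcrowding estimates]{A short proof of the overcrowding estimates for zero count and nodal length of stationary Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Lakshmi Priya's bounds on the probability that a smooth stationary Gaussian process has too many zeros in an interval, or too long a nodal set in a square. The key estimate is obtained by factoring a polynomial and applying Jensen's inequality. The Tur\'an--Nazarov lemma, metric entropy and Gaussian concentration are not needed, and the planar theorem becomes a corollary of the one-dimensional one.
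\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main Results}
This paper gives new proofs of the two overcrowding theorems of \cite{Priya}. Throughout, $X$ is a centered stationary Gaussian process on $\re$ or $\re^2$. Its spectral measure $\mu$ is a symmetric probability measure with finite moments of all orders, so that
$\e[X(s)X(t)]=\int e^{i\langle s-t,x\rangle}d\mu(x)$. We work with a smooth version of $X$. For $T>0$, the quantities of interest on $\re$ and on $\re^2$ are respectively
\[
\nt:=\#\{t\in[0,T]:X(t)=0\},\qquad
\lt:=\operatorname{Length}\{z\in[0,T]^2:X(z)=0\}.
\]

\begin{notations} We keep the notation of \cite{Priya}.
\begin{enumerate}
\item[1.] For $\mu$ on $\re$, put $C_n:=\int|x|^n\,d\mu(x)$ and $D_n:=\max\{1,\sqrt{C_{2n}},\sqrt{C_{2n+2}}\}$.
\item[2.] For $\mu$ on $\re^2$, put $\widetilde L_n:=(\int|x|^{2n}\,d\mu(x))^{1/2}$ and $L_n:=\max\{1,\widetilde L_1,\widetilde L_n,\widetilde L_{n+1}\}$.
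\item[3.] A measure $\mu$ on $\re$ satisfies $(A1)$ if its absolutely continuous part is nonzero. A measure $\mu$ on $\re^2$ satisfies $(A2)$ if, for some orthonormal pair $v_1,v_2$, its images $\mu_i$ under $x\mapsto\langle x,v_i\rangle$ both satisfy $(A1)$.
\end{enumerate}
\end{notations}

\begin{Theorem}[{\cite[Theorem 1.1]{Priya}}]\label{thm1}
Let $X$ be a process on $\re$ as above, and assume $(A1)$. There are $c>0$ and $b,B\in(0,1)$, depending only on $\mu$, with the following property. If $\ep\in(0,1/2)$, $n\geq1/\ep^2$ is an integer, $0<T<b\lfloor\ep n\rfloor$ and $(B/D_n^{1/n})(n/T)^{1-2\ep}\geq e$, then
\[
\exp(-n^2\log(cn/T))\leq\p(\nt\geq n)\leq
2\exp\left\{-\frac{\ep n^2}{2}\log\left(\frac{B}{D_n^{1/n}}\Big(\frac nT\Big)^{1-2\ep}\right)\right\}.
\]
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.2]{Priya}}]\label{thm2}
Let $X$ be a process on $\re^2$ as above, and assume $(A2)$. There are $b,B\in(0,1)$, depending only on $\mu$, with the following property. If $\ep\in(0,1/4)$, $n\geq1/\ep^2$ is an integer, $0<T<b\lfloor\ep n\rfloor$ and $(B/L_n^{1/n})(n/T)^{1-4\ep}\geq e$, then
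\[
\p(\lt>4nT)\leq
6\exp\left\{-\frac{\ep n^2}{2}\log\left(\frac{B}{L_n^{1/n}}\Big(\frac nT\Big)^{1-4\ep}\right)\right\}.
\]
\end{Theorem}

\subsection{Prior work \& comparison with our proof}
A function with many zeros and a moderate high derivative is small. Nualart and Wschebor \cite{NW} used this to bound moments of zero counts; see also \cite{AW}. Armentano, Aza\"is, Dalmao, Le\'on and Mordecki \cite{AADLM} combined it with a bound on a joint density, Markov's inequality, subdivision of the interval and Crofton's formula to obtain finite moments for the measure of level sets. We borrow all of these devices. In \cite{AADLM} the order of the derivative is fixed and the density bound is a hypothesis, whereas the theorems above need explicit control as the order grows.

Priya \cite{Priya} obtained such control from the smallest eigenvalue of the covariance matrix of equally spaced samples, following Krishna and Krishnapur \cite{KK}. We keep this outline, and also the use of alternating signs for the lower bound. The later paper \cite{FFP} locates a sharp threshold for overcrowding when $\mu$ has compact support, and it relies on the small ball and supremum estimates of \cite{Priya}. We know of no proof of the two theorems besides the original one. Ours differs from it in three places.

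\begin{itemize}
\item \emph{The eigenvalue bound.} In \cite{KK,Priya} this comes from Nazarov's extension of Tur\'an's lemma to measurable sets \cite{Naz}. We prove it directly, by estimating a polynomial one linear factor at a time. The idea of comparing the coefficients of a polynomial with its geometric mean is Mahler's \cite{Mahler}. Logarithmic potential theory is also a known tool for small Toeplitz eigenvalues; see \cite{BG}.
\item \emph{The $n$th derivative.} In \cite{Priya} its supremum is controlled by Dudley's entropy bound and Gaussian concentration. We need only its integral, and hence only the moments of a single normal variable. Trading a supremum for an integral is a standard Sobolev device, used for zero counts in \cite{APP} for example.
\item \emph{The plane.} In \cite{Priya} the zero count is bounded on all lines at once. This requires a fine net of lines, new entropy estimates in $\re^2$ and a separate treatment of degenerate $\mu$. We average over lines instead, and use only the statement of Theorem \ref{thm1}.
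\end{itemize}

Two details are also completed. The computation of the lower bound in the arXiv version of \cite{Priya} produces the power $(T/n)^{n(n+1)}$, which gives the stated bound when $\log(n/T)=O(n)$. We obtain the exponent $n^2$ for all admissible $T$. In Theorem \ref{thm2}, we do not assume that $v_1,v_2$ are parallel to the sides of the square.

\subsection{Plan of the paper}
Section \ref{secidea} explains the approach and proves two deterministic inequalities. Section \ref{secprelim} contains the eigenvalue bound. The theorems are proved in Sections \ref{secone} and \ref{sectwo}, and Section \ref{seccons} records some by-products. No result of \cite{Priya} is used.

\section{Idea of the proof}\label{secidea}

\subsection{Proof idea of Theorem \ref{thm1}}
We start from an integral form of the principle recalled above.

\begin{Lemma}\label{lemzeros}
If $f\in C^n[0,T]$ has at least $n\geq1$ distinct zeros, then
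\[
\max_{[0,T]}|f|\leq\frac{T^{n-1}}{(n-1)!}\int_0^T|f^{(n)}(t)|\,dt.
\]
\end{Lemma}
\begin{proof}
By Rolle's theorem $f^{(n-1)}$ vanishes somewhere, so $|f^{(n-1)}|\leq\int_0^T|f^{(n)}|$ on $[0,T]$. Take distinct zeros $t_1,\dots,t_{n-1}$ of $f$. The remainder formula for Lagrange interpolation gives, for each $t\in[0,T]$, a point $\xi\in[0,T]$ with $f(t)=f^{(n-1)}(\xi)\prod_{j=1}^{n-1}(t-t_j)/(n-1)!$.
\end{proof}

Put $h=T/n$ and sample $X$ at the multiples of $h$. Lemma \ref{lemeig} will show that $d+1$ consecutive samples have standard deviation at least $(ah)^d$ in every direction, for a constant $a>0$. Both bounds come from this. By Lemma \ref{lemzeros}, $n$ zeros force the samples to be roughly of size $h^nD_n$, which is very unlikely for the first $\lceil\ep n\rceil$ of them. In the other direction, the law of all $n+1$ samples is spread out enough to give definite mass to the orthant of alternating signs.

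\subsection{Proof idea of Theorem \ref{thm2}}
Let $v_1,v_2$ be orthonormal and put $T':=\sqrt2\,T$. Since $[0,T]^2$ has diameter $T'$, it lies in a square $Q=\{z_0+sv_1+tv_2:s,t\in[0,T']\}$. For a function $g$ on $\re^2$ and $s\in[0,T']$, define
\begin{equation}\label{eqN}
\begin{aligned}
N_1(s)&:=\#\{t\in[0,T']:g(z_0+tv_1+sv_2)=0\},\\
N_2(s)&:=\#\{t\in[0,T']:g(z_0+sv_1+tv_2)=0\}.
\end{aligned}
\end{equation}
A zero of $g$ is \emph{singular} if $\nabla g$ vanishes there too. The next inequality is a standard substitute for Crofton's formula.

\begin{Lemma}\label{lemlen}
If $g\in C^1(\re^2)$ has no singular zeros, then its zero set in $Q$ has length at most $\int_0^{T'}(N_1(s)+N_2(s))\,ds$.
\end{Lemma}
\begin{proof}
The zero set is a $C^1$ curve, and its unit tangent $\tau$ satisfies $1\leq|\langle\tau,v_1\rangle|+|\langle\tau,v_2\rangle|$. Integrate this with respect to arc length over the part of the curve in $Q$. For a $C^1$ function $\varphi$ on an interval and a Borel subset $E$, the area formula \cite[\S3.3]{EG} states that $\int_E|\varphi'|=\int_\re\#(E\cap\varphi^{-1}\{s\})\,ds$. Applied along the curve to the coordinates $\langle z-z_0,v_i\rangle$, it turns the two terms into $\int N_2$ and $\int N_1$.
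\end{proof}

Thus a nodal length above $4nT$ forces the excesses $(N_i(s)-n)_+$ to have a large integral. Their expectations are small by Theorem \ref{thm1}, so Markov's inequality will finish the proof.

\section{Preliminaries}\label{secprelim}

\subsection{The smallest eigenvalue}
For $X$ on $\re$, let $\Sigma_{d,h}$ be the covariance matrix of the vector $(X(0),X(h),\dots,X(dh))$.

\begin{Lemma}\label{lemeig}
Assume $(A1)$. There is $a\in(0,1)$, depending only on $\mu$, such that for all $d\geq1$ and $0<h\leq a$, every eigenvalue of $\Sigma_{d,h}$ is at least $(ah)^{2d}$.
\end{Lemma}
\begin{proof}
Let $f$ be the density of the absolutely continuous part of $\mu$. Choose $R>0$ so that $\gamma:=\int_{-R}^R\min\{f,1\}\,dx$ is positive, and note that $\gamma\leq1$. Let $\nu$ be the probability measure on $[-R,R]$ with density $\min\{f,1\}/\gamma$. This density is at most $1/\gamma$, and $\int_{-1}^1\log|t|\,dt=-2$. Hence, with $K:=2/\gamma$,
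\begin{equation}\label{eqnu}
\mu\geq\gamma\nu\qquad\text{and}\qquad\int\log|x-y|\,d\nu(x)\geq-K\quad\text{for all }y\in\re.
\end{equation}
Put $\kappa:=e^{-K}/6$ and $a:=\min\{\gamma\kappa,1/R\}$, and let $0<h\leq a$.

We first treat one linear factor. Let $r=|r|e^{i\theta}\in\mathbb C$ with $|\theta|\leq\pi$, let $|x|\leq R$, and put $\psi:=(hx-\theta)/2$. Then $|\psi|\leq(\pi+1)/2$, and in this range $|\sin\psi|\geq|\psi|/3$. Taking the imaginary part gives
\[
|e^{ihx}-r|=\big|e^{i\psi}-|r|e^{-i\psi}\big|\geq(1+|r|)\,|\sin\psi|\geq(1+|r|)\,\frac h6\,\Big|x-\frac\theta h\Big|.
\]
By \eqref{eqnu}, it follows that
\begin{equation}\label{eqfactor}
\exp\int\log|e^{ihx}-r|\,d\nu(x)\geq\kappa h\,(1+|r|).
\end{equation}

Now let $u\in\re^{d+1}$ be a unit vector, and factor
\[
P(z):=\sum_{k=0}^du_kz^k=u_\ell\prod_{j=1}^{\ell}(z-r_j),\qquad \ell=\deg P\leq d.
\]
Expanding the product shows that $|u_\ell|\prod_j(1+|r_j|)\geq\sum_k|u_k|\geq1$. So multiplying \eqref{eqfactor} over the roots gives $\exp\int\log|P(e^{ihx})|\,d\nu(x)\geq(\kappa h)^\ell\geq(\kappa h)^d$. By Jensen's inequality,
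\[
\langle\Sigma_{d,h}u,u\rangle=\int|P(e^{ihx})|^2\,d\mu(x)
\geq\gamma\int|P(e^{ihx})|^2\,d\nu(x)\geq\gamma(\kappa h)^{2d}\geq(ah)^{2d}.\qedhere
\]
\end{proof}

\subsection{Derivatives of the process}
For $X$ on $\re$, the variable $X^{(n)}(t)$ is centered normal with variance $C_{2n}$. A standard normal $Z$ satisfies $\e Z^{2m}=1\cdot3\cdots(2m-1)\leq m^m$. Writing $\|\cdot\|_m$ for the norm of $L^m(\p)$, we therefore have
\begin{equation}\label{eqmom}
\|X^{(n)}(t)\|_m\leq\|X^{(n)}(t)\|_{2m}\leq\sqrt m\,D_n .
\end{equation}

In the plane we need to know that the zero set is a curve. This is the usual Bulinskaya argument (see \cite{AW}), in a form that allows $\mu$ to be supported on a line.

\begin{Lemma}\label{lembul}
Under $(A2)$, almost surely $X$ has no singular zeros.
\end{Lemma}
\begin{proof}
Write $\partial$ for the derivative in the direction $v_1$. The variables $X(z)$ and $\partial X(z)$ are independent normals with positive variances that do not depend on $z$. Fix $M>0$ and a closed square, and cut the square into $k^2$ equal cells of diameter $\delta=O(1/k)$. Suppose that the square contains a singular zero and that the Hessian of $X$ has norm at most $M$ on it. Then $|X|\leq M\delta^2$ and $|\partial X|\leq M\delta$ at the center of some cell. This has probability $O(k^2\delta^3)$, which tends to $0$ as $k\to\infty$. Now let $M$ and the square increase.
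\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secone}
Take $a$ from Lemma \ref{lemeig}, and set $b:=a$, $B:=a/e^2$ and $c:=8/a$. Let $\ep,n,T$ be as in the theorem, and put
\[
h:=T/n,\qquad q:=D_n^{1/n}h^{1-2\ep}/B.
\]
The hypotheses give $h<a$ and $q\leq1/e$. We have to prove that
\[
(ah/8)^{n^2}\leq\p(\nt\geq n)\leq2q^{\ep n^2/2}.
\]

\subsubsection*{Upper bound}
Let $m:=\lceil\ep n\rceil$. Since $\ep n\geq1/\ep>2$, we have $2<\ep n\leq m\leq2\ep n<n$. Define
\[
W:=\frac{T^{n-1}}{(n-1)!}\int_0^T|X^{(n)}(t)|\,dt.
\]
Minkowski's inequality, \eqref{eqmom}, and the bounds $n!\geq(n/e)^n$ and $n^2\leq e^n$ give
\[
\|W\|_m\leq\frac{T^n}{(n-1)!}\sqrt m\,D_n\leq n^2(eh)^nD_n\leq(e^2h)^nD_n.
\]
By Lemma \ref{lemeig}, the eigenvalues of $\Sigma_{m-1,h}$ are at least $(ah)^{2m}$. So the density of the vector $(X(kh))_{0\leq k<m}$ is at most $(\sqrt{2\pi}\,(ah)^m)^{-m}$. For any $\eta>0$, Lemma \ref{lemzeros} and Markov's inequality now yield
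\[
\p(\nt\geq n)\leq\p\Big(\max_{0\leq k<m}|X(kh)|\leq\eta\Big)+\p(W>\eta)
\leq\Big(\frac{\eta}{(ah)^m}\Big)^m+\Big(\frac{(e^2h)^nD_n}{\eta}\Big)^m.
\]
Choose $\eta$ to make the last two terms equal. Using $a^{-m}\leq a^{-n}$ and $h^{n-m}\leq h^{(1-2\ep)n}$, we get
\[
\p(\nt\geq n)\leq2\Big(\frac{(e^2h)^nD_n}{(ah)^m}\Big)^{m/2}\leq2q^{nm/2}\leq2q^{\ep n^2/2}.
\]

\subsubsection*{Lower bound}
Let $\lambda$ be the smallest eigenvalue of $\Sigma_{n,h}$. This matrix has trace $n+1$, so by the AM--GM inequality the product of its other $n$ eigenvalues is at most $(1+1/n)^n<4$. Hence $\det\Sigma_{n,h}\leq4\lambda$, and the density of $(X(kh))_{0\leq k\leq n}$ at $x\in\re^{n+1}$ is at least
\[
(2\pi)^{-(n+1)/2}(4\lambda)^{-1/2}e^{-|x|^2/(2\lambda)}.
\]
The integral of this function over any orthant is $2^{-n-2}\lambda^{n/2}$. If the $n+1$ samples alternate in sign, then $\nt\geq n$. Therefore, by Lemma \ref{lemeig},
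\[
\p(\nt\geq n)\geq2^{-n-2}\lambda^{n/2}\geq2^{-n-2}(ah)^{n^2}\geq(ah/8)^{n^2}.
\]
This proves Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sectwo}
For $i=1,2$, the process $X_i(t):=X(tv_i)$ has spectral measure $\mu_i$, and $D_n(\mu_i)\leq L_n$. Let $b_i,B_i$ be its constants from Theorem \ref{thm1}, and set $b:=\min\{b_1,b_2\}/\sqrt2$ and $B:=\min\{B_1,B_2\}/\sqrt2$. Let $\ep,n,T$ be as in the theorem, recall that $T'=\sqrt2\,T$, and put
\[
q:=L_n^{1/n}(T/n)^{1-4\ep}/B\leq1/e,\qquad p:=\ep n^2/2\geq1/(2\ep^3)>32.
\]
We have to prove that $\p(\lt>4nT)\leq6q^p$.

For every integer $j\geq1$ we have $T'/j<b_i\lfloor\ep n\rfloor$. Also, since $T<n$ and $1-2\ep>1/2$,
\begin{equation}\label{eqq}
\frac{D_n(\mu_i)^{1/n}}{B_i}\Big(\frac{T'}{jn}\Big)^{1-2\ep}\leq q\,j^{-1/2}.
\end{equation}
So Theorem \ref{thm1} applies to $X_i$ on $[0,T'/j]$, and its zero count there satisfies
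\[
\p\big(\nn_{T'/j}(X_i)\geq n\big)\leq2q^pj^{-p/2}\leq2q^pj^{-16}.
\]

Define $N_i(s)$ by \eqref{eqN} with $g=X$. By stationarity, it has the law of $\nn_{T'}(X_i)$. If $N_i(s)>jn$, then one of the $j$ equal parts of the corresponding segment contains at least $n$ zeros. Hence
\[
\e(N_i(s)-n)_+\leq n\sum_{j\geq1}\p(N_i(s)>jn)\leq n\sum_{j\geq1}j\cdot2q^pj^{-16}\leq2.1\,nq^p.
\]
By Lemmas \ref{lemlen} and \ref{lembul}, almost surely
\[
\lt\leq2\sqrt2\,nT+\sum_{i=1,2}\int_0^{T'}(N_i(s)-n)_+\,ds.
\]
Fubini's theorem and Markov's inequality now give
\[
\p(\lt>4nT)\leq\frac{2\sqrt2\,T\cdot2.1\,nq^p}{(4-2\sqrt2)\,nT}=2.1\,(1+\sqrt2)\,q^p<6q^p.
\]
This proves Theorem \ref{thm2}.\qed

\section{Consequences of the proof}\label{seccons}
The same argument gives slightly more than was stated.
\begin{enumerate}
\item[1.] The lower bound in Theorem \ref{thm1} holds for all $n\geq1$ and $0<T\leq an$, with no condition on $D_n$.
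\item[2.] In Theorem \ref{thm2}, the exponent $1-4\ep$ can be replaced by $1-2\ep$ in both the hypothesis and the conclusion, because \eqref{eqq} remains true for the smaller value of $q$.
\item[3.] Absolute continuity serves only to produce a compactly supported probability measure $\nu$ satisfying \eqref{eqnu} for some $\gamma,K>0$. Both theorems therefore hold with this weaker condition in place of $(A1)$. It is satisfied by some singular measures, such as the middle-thirds Cantor measure centered at the origin. Indeed, a bound $\nu([y-t,y+t])\leq At^\alpha$ for all $y\in\re$ and $t>0$, with $\alpha>0$, gives the second part of \eqref{eqnu} with $K=A/\alpha$.
\end{enumerate}

\end{document}
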